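\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem*{adef}{Definition}

\DeclareMathOperator{\spn}{span}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ora}{\textup{\textbf{INC-ORA}}}
\newcommand{\enum}{\textup{\textbf{ENUM}}}

\numberwithin{equation}{section}

\begin{document}

\title{Randomised enumeration of small witnesses\\ without colour coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that certain $k$-element subsets of an $n$-element universe are witnesses, and that an oracle tells us whether a given set contains one. Meeks showed that all $N$ witnesses can be listed, each exactly once, using $e^{k+o(k)}\log^2 n\cdot N$ oracle calls in expectation; her proof depends on an explicit construction of near-optimal families of perfect hash functions. We give a short, self-contained proof of this theorem. The algorithm is a five-line recursion, and the analysis uses only linear independence over $\F$ and the concavity of the logarithm. It also gives better bounds: the expected number of oracle calls is at most $1+3(k+1)2^k\log_2 n\cdot N$, and polynomial space suffices.
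\end{abstract}

\section{Introduction}

In a \emph{$k$-witness problem} we have a universe $U$ of $n$ elements, some of whose $k$-element subsets are designated as \emph{witnesses}; for example, these might be the vertex sets of the $k$-vertex paths in a graph. We would like to turn an algorithm that detects the presence of a witness into one that lists them all. Following Bj\"orklund, Kaski and Kowalik \cite{bkk} and Meeks \cite{meeks}, we model the decision algorithm by an \emph{inclusion oracle}.

\medskip
\noindent
$\ora(X,U,k)$\\
\hspace*{\parindent}\textit{Input:} $X\subseteq U$ and $k\in\mathbb{N}$.\\
\hspace*{\parindent}\textit{Output:} 1 if $X$ contains a witness, and 0 if it does not.
\medskip

One witness can be extracted with $O(k\log n)$ calls to this oracle \cite{bkk}. Finding the others is harder, since a witness that we have already seen causes a positive answer on every set containing it. The main result of \cite{meeks} overcomes this obstacle. (Throughout, $1\le k\le n$, $n\ge2$, and logarithms are to base 2. One oracle call is needed even if there are no witnesses, so in asymptotic bounds $N$ stands for $\max\{N,1\}$. Space bounds exclude the oracle's own workspace.)

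\begin{thm}[Meeks {\cite[Theorem 1.1]{meeks}}]
\label{thm:main}
Given a deterministic inclusion oracle for an instance with $N$ witnesses, a randomised algorithm can output every witness exactly once, making at most $e^{k+o(k)}\log^2 n\cdot N$ oracle calls in expectation and using space at most $e^{k+o(k)}\cdot n^{O(1)}$. If each oracle call takes time $g(k)\cdot n^{O(1)}$ for a computable function $g$, its expected running time is at most $e^{k+o(k)}\cdot g(k)\cdot n^{O(1)}\cdot N$.
\end{thm}

The proof in \cite{meeks} uses colour coding \cite{ayz}. It takes a $k$-perfect family of $e^{k+o(k)}\log n$ colourings from the construction of Naor, Schulman and Srinivasan \cite{nss}, runs a randomised search for the colourful witnesses of each colouring, and removes duplicates by testing against the earlier colourings. A version of this procedure was later used by Dell, Lapinskas and Meeks \cite[Section 3.2.1]{dlm}. In the equivalent language of learning a hidden uniform hypergraph, Angluin and Chen \cite{ac} had earlier given an algorithm which succeeds with high probability using $O(2^{4k}N\cdot\mathrm{poly}(k,\log n))$ queries.

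The purpose of this paper is to give a simpler proof, which needs no hash family and no duplicate removal. We explore a single search tree, in which each witness is assigned to exactly one path from the root to a leaf. We obtain the following statement, which implies Theorem~\ref{thm:main} because $(k+1)2^k=O(e^k)$.\footnote{The estimates in \cite[Section 4.2]{meeks} allow $2^k$ oracle calls at each node of the search tree of each colouring, so their product has $(2e)^{k+o(k)}$ in place of $e^{k+o(k)}$. Theorem~\ref{thm:new} gives the bound as it is stated in \cite{meeks}.}

\begin{thm}
\label{thm:new}
In Theorem~\ref{thm:main}, the expected number of oracle calls can be taken to be at most
\[
1+3(k+1)2^k\log n\cdot N,
\]
the expected running time to be $2^k\cdot g(k)\cdot n^{O(1)}\cdot N$, and the space to be $n^{O(1)}$. Termination, correctness and the space bound hold for every outcome of the random choices.
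\end{thm}

From \cite{meeks} we retain the idea of branching into up to $2^k$ random subsets of about half the size, pruning with the oracle, and charging each surviving node to a witness it contains. The use of linear independence over $\F$ in place of colourfulness goes back to the decision algorithms of Koutis \cite{koutis} and Williams \cite{williams}. The sets we query are preimages of hyperplanes, much like the blocks of the induced covering designs of Gordon, Kuperberg and Patashnik \cite{gkp}. What we add is a branching rule which builds a basis during the search. It is the familiar case distinction of Gaussian elimination: a new row is either a unique combination of the rows kept so far, or is itself kept.

We prove Theorem~\ref{thm:new}, and hence Theorem~\ref{thm:main}, in Section~\ref{sec:algorithm}. In Section~\ref{sec:random}, which is not needed for that proof, we show that the same two lemmas also give Meeks' result on oracles that make errors.

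\section{The randomised enumeration algorithm}
\label{sec:algorithm}

We work in the vector space $\F^U$ of functions from $U$ to $\F=\{0,1\}$. For $B\subseteq\F^U$, we write $\spn(B)$ for the set of all sums of subsets of $B$, so $\spn(\emptyset)=\{0\}$. We say that $B$ is \emph{independent on} $W\subseteq U$ if no non-empty subset of $B$ has a sum that vanishes on all of $W$. Since $\F^W$ has dimension $|W|$, this forces $|B|\le|W|$.

Algorithm~\ref{alg:enum} defines a recursive procedure $\enum(X,B)$, where $X\subseteq U$ and $B$ is a set of at most $k$ functions in $\F^U$. Its task is to list the witnesses in $X$ on which $B$ is independent. To list all witnesses, we run $\enum(U,\emptyset)$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\lIf{$\ora(X,U,k)=0$}{\Return}
\lIf{$|X|=k$}{output $X$ if $B$ is independent on $X$; in either case \Return}
Choose $r\in\F^U$ uniformly at random, subject to the condition that $X_v:=\{x\in X: r(x)=v(x)\}$ is a proper subset of $X$ for every $v\in\spn(B)$\;
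\lForEach{$v\in\spn(B)$}{$\enum(X_v,B)$}
\lIf{$|B|<k$}{$\enum(X,B\cup\{r\})$}
\caption{The procedure $\enum(X,B)$.}
\label{alg:enum}
\end{algorithm}

We regard the invocations of $\enum$ as the \emph{nodes} of a search tree, and refer to a node by its arguments $(X,B)$. A node is \emph{internal} if it reaches line 3, and is a \emph{leaf} otherwise. At an internal node we have $|X|>k\ge|B|$, so the condition in line 3 forbids at most a proportion $2^{|B|-|X|}\le\frac12$ of all functions $r$.

The condition ensures that $X_v\ne X$ and $r\notin B$. Hence the non-negative integer $|X|+k-|B|$ strictly decreases from parent to child, and the tree always has depth at most $n+k$. Each node has at most $\max\{2^k,\,2^{k-1}+1\}=2^k$ children.

We prove correctness and bound the space in Section~\ref{sec:correct}, and bound the expected running time in Section~\ref{sec:time}.

\subsection{Correctness of the algorithm}
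\label{sec:correct}

\begin{adef}
A node $(X,B)$ is \emph{responsible} for a witness $W$ if $W\subseteq X$ and $B$ is independent on $W$.
\end{adef}

\begin{lma}
\label{lma:path}
For each witness $W$, the nodes responsible for $W$ form a single path from the root to a leaf.
\end{lma}

\begin{proof}
The root is responsible for $W$. As we descend the tree, $X$ can only shrink and $B$ can only grow, so the parent of a responsible node is responsible. It remains to show that a responsible internal node $(X,B)$ has exactly one responsible child.

The child $(X_v,B)$ is responsible if and only if $r$ agrees with $v$ on $W$. As $B$ is independent on $W$, this holds for at most one $v\in\spn(B)$. If there is such a $v$, then $B\cup\{r\}$ is not independent on $W$, so line 5 creates no responsible child. If there is no such $v$, then $B\cup\{r\}$ is independent on $W$. In that case $|B|+1\le|W|=k$, so line 5 does create a child, and this child is responsible.
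\end{proof}

A leaf responsible for $W$ passes the test in line 1, so it has $X=W$ and outputs $W$ in line 2. Conversely, any set output in line 2 is a witness, by line 1, and the node which outputs it is a leaf responsible for it. By Lemma~\ref{lma:path}, the algorithm therefore outputs each witness exactly once, and nothing else.

For the space bound, note that $B$ is always linearly independent in $\F^U$, since line 3 chooses $r\notin\spn(B)$. We can therefore run through $\spn(B)$ in line 4 using a counter over the subsets of $B$. The recursion stack holds at most $n+k+1$ nodes, each needing $O(kn)$ bits, so the space used is $n^{O(1)}$.

\subsection{Expected running time}
\label{sec:time}

We say that a node $(X,B)$ \emph{contains} $W$ if $W\subseteq X$, whether or not it is responsible for $W$. Every internal node contains a witness, so it is enough to count the internal nodes that contain a fixed one.

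For real $m\ge0$, let $h(m)=3\log(m+1)$. This function is non-negative, increasing and concave. For $m\ge1$ we have $(m+1)/(m/2+1)\ge4/3$, and $(4/3)^3>2$, so
\begin{equation}
\label{eq:h}
1+h(m/2)\le h(m)\qquad\text{for all }m\ge1.
\end{equation}

\begin{lma}
\label{lma:count}
Let $W\subseteq X$ be a witness, and put $m=|X|-k$ and $d=k-|B|$. In the search tree of $\enum(X,B)$, the expected number of internal nodes containing $W$ is at most $(d+1)h(m)$.
\end{lma}

\begin{proof}
We use induction on $m+d$. There is nothing to prove if $(X,B)$ is a leaf, so assume that it is internal; then $m\ge1$. For $r\in\F^U$, define
\[
Z(r)=\sum_{v\in\spn(B)\,:\;W\subseteq X_v}h(|X_v|-k).
\]
A child that does not contain $W$ has no descendant containing $W$. Conditioning on $r$ and applying the inductive hypothesis to the remaining children, we see that the expectation in the lemma is at most
\begin{equation}
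\label{eq:rec}
1+(d+1)\,\mathbb{E}[Z]+d\,h(m).
\end{equation}
The three terms account for the node itself, the children from line 4, and the child from line 5 (which is absent when $d=0$).

Suppose for a moment that $r$ is uniform on all of $\F^U$. Then each $X_v$ is a uniformly random subset of $X$. It contains $W$ with probability $2^{-k}$ and, given that it does, $|X_v|-k$ has mean $m/2$. There are at most $2^{k-d}$ choices of $v$, so Jensen's inequality gives
\begin{equation}
\label{eq:Z}
\mathbb{E}[Z]\le2^{k-d}\cdot2^{-k}\cdot h(m/2)=2^{-d}h(m/2).
\end{equation}
Any $r$ forbidden in line 3 has $X_v=X$ for some $v$, so $Z(r)\ge h(m)$, which is above this mean. Discarding such $r$ can only lower the mean, so \eqref{eq:Z} also holds for the distribution used in line 3.

Since $d+1\le2^d$, it follows from \eqref{eq:Z} and \eqref{eq:h} that \eqref{eq:rec} is at most
\[
1+h(m/2)+d\,h(m)\le(d+1)h(m).\qedhere
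\]
\end{proof}

At the root we have $d=k$ and $h(m)=h(n-k)\le3\log n$. Summing over the witnesses, the expected number of internal nodes is at most $3(k+1)\log n\cdot N$. Each has at most $2^k$ children, and every node makes one oracle call, so the expected number of nodes, and of oracle calls, is at most
\[
1+3(k+1)2^k\log n\cdot N.
\]

Finally, the conditions in lines 2 and 3 can be tested in polynomial time by Gaussian elimination: the latter says that the restriction of $r$ to $X$ lies outside the span of the restrictions of the members of $B$. We carry out line 3 by sampling until the condition holds, which takes at most two trials in expectation. If we charge the computation of $X_v$ to the corresponding child, each node thus takes expected time $g(k)\cdot n^{O(1)}$, conditional on everything that precedes it. The expected running time is therefore $2^k\cdot g(k)\cdot n^{O(1)}\cdot N$. This completes the proof of Theorems~\ref{thm:new} and~\ref{thm:main}.

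\section{Using a randomised oracle}
\label{sec:random}

Suppose now that each oracle call errs independently with probability at most $c$, for a constant $c<\frac12$. As in \cite[Section 5]{meeks}, we guard against outputting false positives by assuming that we can check directly whether a given $k$-element set is a witness. The following result recovers \cite[Theorem 1.2]{meeks}, where the bound on the expected number of calls is $e^{k+o(k)}\log(\epsilon^{-1})\log^3n\,(\log\log n)\cdot N$.

\begin{thm}
For $0<\epsilon\le\frac12$, there is a randomised algorithm which outputs only witnesses, never repeats one, and outputs any given witness with probability at least $1-\epsilon$. It uses polynomial space, and its expected number of oracle calls and checks is
\[
O\bigl(k2^k\,(k+\log(n/\epsilon))\log n\cdot N\bigr).
\]
If each of these takes time $g(k)\cdot n^{O(1)}$, the expected running time is $2^k\cdot\log(\epsilon^{-1})\cdot g(k)\cdot n^{O(1)}\cdot N$.
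\end{thm}

\begin{proof}
Let $\delta=\epsilon/(3n2^k)$. In line 1, we determine the correct answer directly if $|X|\le k$, and otherwise take the majority of $O(\log\delta^{-1})=O(k+\log(n/\epsilon))$ oracle calls. By a Chernoff bound, with a suitable constant the answer is wrong with probability at most $\delta$. Lemmas~\ref{lma:path} and~\ref{lma:count} remain valid, since their proofs rely on line 1 only for the fact that internal nodes have $|X|>k$.

By Lemma~\ref{lma:path}, no witness is repeated, and a witness is omitted only if line 1 errs on its path of responsible nodes. This path has at most $n+k+1\le3n$ nodes, so the probability of omission is at most $3n\delta\le\epsilon$.

Let $T$ be the number of nodes, which is bounded since the tree has bounded depth and degree. Let $G$ be the number of internal nodes that contain a witness, and $F$ the number that do not. A node contributes to $F$ only if line 1 errs there, so $\mathbb{E}[F]\le\delta\,\mathbb{E}[T]$. From $T\le1+2^k(G+F)$ and Lemma~\ref{lma:count} we obtain
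\[
\mathbb{E}[T]\le1+3(k+1)2^k\log n\cdot N+\tfrac13\mathbb{E}[T].
\]
Hence $\mathbb{E}[T]=O(k2^k\log n\cdot N)$, and multiplying by the cost of a node gives the stated bounds.
\end{proof}

\section{Conclusions and open problems}

We have shown that the witnesses of a $k$-witness problem can be enumerated from an inclusion oracle by one short recursion, in polynomial space and with $O(k2^k\log n)$ expected oracle calls per witness. By Lemma~\ref{lma:count}, the expected number of internal nodes per witness is only $O(k\log n)$; the factor $2^k$ arises solely from querying all the children of these nodes. It is natural to ask whether this factor can be avoided, so that $\mathrm{poly}(k,\log n)\cdot N$ oracle calls suffice.

\begin{thebibliography}{9}

\bibitem{ayz}
N.~Alon, R.~Yuster and U.~Zwick, Color-coding, \emph{Journal of the ACM} 42 (1995), 844--856.

\bibitem{ac}
D.~Angluin and J.~Chen, Learning a hidden hypergraph, \emph{Journal of Machine Learning Research} 7 (2006), 2215--2236.

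\bibitem{bkk}
A.~Bj\"orklund, P.~Kaski and \L.~Kowalik, Fast witness extraction using a decision oracle, in \emph{Proc.\ ESA 2014}, 149--160.

\bibitem{dlm}
H.~Dell, J.~Lapinskas and K.~Meeks, Nearly optimal independence oracle algorithms for edge estimation in hypergraphs, in \emph{Proc.\ ICALP 2024}; full version arXiv:2211.03874.

\bibitem{gkp}
D.~M.~Gordon, G.~Kuperberg and O.~Patashnik, New constructions for covering designs, \emph{Journal of Combinatorial Designs} 3 (1995), 269--284.

\bibitem{koutis}
I.~Koutis, Faster algebraic algorithms for path and packing problems, in \emph{Proc.\ ICALP 2008}, 575--586.

\bibitem{meeks}
K.~Meeks, Randomised enumeration of small witnesses using a decision oracle, \emph{Algorithmica} 81 (2019), 519--540; numbering follows arXiv:1509.05572, version of January 2018.

\bibitem{nss}
M.~Naor, L.~J.~Schulman and A.~Srinivasan, Splitters and near-optimal derandomization, in \emph{Proc.\ FOCS 1995}, 182--191.

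\bibitem{williams}
R.~Williams, Finding paths of length $k$ in $O^*(2^k)$ time, \emph{Information Processing Letters} 109 (2009), 315--318.

\end{thebibliography}

\end{document}
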